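\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\1{\mathbf 1}
\def\Ls{\Lambda^{\sharp}}

\begin{document}
\title{A short proof of the Schur-type theorem for primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Pan showed that every finite coloring of the primes admits a
monochromatic solution of $p_1+p_2=p_3+1$. We give a short proof whose
only non-elementary input is Davenport's estimate for the M\"obius
function.
\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Schur \cite{Schur}, the equation $x+y=z$ has a
monochromatic solution in every finite coloring of the positive integers.
Van der Waerden's theorem says the same of arithmetic progressions, and
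the work of Green and Tao \cite{GT08} carries that theorem over to the
primes. In \cite{LiPan}, Li and Pan carried Schur's theorem over to the
shifted primes $p-1$.

\begin{Thm}[Li and Pan]\label{t1}
For every $k\geq1$ and every coloring of the primes with $k$ colors, some
color class contains $p_1,p_2,p_3$ with $p_1+p_2=p_3+1$.
\end{Thm}

Their proof transfers a counting version of Schur's theorem to the primes
by means of Bohr sets and Green's restriction estimate \cite{Green}. Wang
\cite{Wang} gave a second proof, with better bounds, based on a density
increment. L\^e \cite{Le} extended the theorem to all partition regular
linear systems, by finding among the shifted primes a configuration which
works for every $k$-coloring at once. His deduction is brief, but it rests
on the Green--Tao theory of linear equations in primes \cite{GT10}.

We follow L\^e's plan, with the configuration that is familiar from the
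usual proof of Schur's theorem: integers $x_1<\cdots<x_m$ for which every
$x_j-x_i+1$ with $i<j$ is prime. That such integers exist is known. The
system has complexity one, so it is covered by the transference argument
of \cite{GT10}, and Balog \cite{Balog} had earlier treated systems of this
kind by the circle method. To quote these results would be to quote the
whole difficulty. Our point is that the configuration can be counted
directly in three short lemmas, provided that the von Mangoldt function
$\Lambda$ is approximated by
\begin{equation}\label{def}
\Ls(n)=\sum_{b\leq R}\frac1b\sum_{d\mid(b,n)}d\mu(d)
=\sum_{d\mid n}\mu(d)H(R/d),\qquad H(y)=\sum_{1\leq c\leq y}\frac1c.
\end{equation}
(To pass from the first expression to the second, write $b=cd$.) By the
first expression, the main term is a partial sum of an absolutely
convergent Euler product, and nothing about the distribution of primes is
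needed to evaluate it. By the second, the error is controlled by
Davenport's bound of 1937 for $\sum\mu(n)e(n\alpha)$. Beyond that bound we
use no dissection into major and minor arcs, and we use no sieve estimate,
$W$-trick, restriction theorem or transference principle.

The two expressions in \eqref{def} are small modifications of two standard
approximations to $\Lambda$. With $\mu^2(b)/\phi(b)$ in place of $1/b$,
the first is the one used by Heath-Brown \cite{HB}; see also \cite{GY2}.
With $\max(\log y,0)$ in place of $H(y)$, the second is the one studied by
Goldston and Y\i ld\i r\i m \cite{GY1}. The modifications make the two
coincide, and this is what shortens the proof. The idea of removing a short
divisor sum from $\Lambda$ and estimating the rest by cancellation in $\mu$
is taken from \cite[Chapter 19]{IK} and \cite{GT10}.

The next section contains the complete proof. It also shows, as Li and Pan
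did, that the three primes may be taken distinct. It gives no explicit
bound for their size; for that, see \cite{Wang}.

\section{Proof of Theorem \ref{t1}}

We begin with Ramsey's theorem for triangles and its usual proof.

\begin{Lem}\label{ramsey}
Every $k$-coloring of the edges of the complete graph on $3\cdot k!$
vertices contains a monochromatic triangle.
\end{Lem}
\begin{proof}
This is clear for $k=1$. For $k\geq2$, any vertex is joined in a single
color to some $3\cdot(k-1)!$ others. An edge of that color between two of
them completes a triangle. If there is no such edge, apply induction.
\end{proof}

Put $m=3\cdot k!$ and $t=\binom m2$, and let $L_1,\ldots,L_t$ be the forms
$$
x_j-x_i+1\qquad(1\leq i<j\leq m)
$$
in the variable $x=(x_1,\ldots,x_m)$. Our aim is to make them all prime.
Let $N$ be an integer tending to infinity, and set
$$
X=3^{m+1}N,\qquad R=X^{1/(3t)},\qquad I_i=\{3^iN+1,\ldots,3^iN+N\}.
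$$
Write $\E_B$ for the average over $x$ in the box
$B=I_1\times\cdots\times I_m$. On $B$ we have $x_{i+1}>2x_i$ and
$N<L_s\leq X$, and each $L_s$ takes any given value on a proportion at
most $1/N$ of the points. Implied constants may depend on $k$, and on $A$
where it occurs. As usual $e(\alpha)=e^{2\pi\sqrt{-1}\alpha}$, and $\tau$
is the divisor function.

First we count with $\Ls$, defined by \eqref{def}, in place of $\Lambda$.

\begin{Lem}\label{main}
There is a constant $\mathfrak S>0$, depending only on $k$, such that
$$
\E_B\prod_{s=1}^t\Ls(L_s)=\mathfrak S+o(1).
$$
\end{Lem}
\begin{proof}
We have $\Ls=\sum_{b\leq R}u_b$, where for $n\in\Z$
$$
u_b(n)=\frac1b\sum_{d\mid(b,n)}d\mu(d)
=\frac1b\prod_{p\mid b}(1-p\1_{p\mid n}).
$$
The function $\prod_su_{b_s}(L_s(x))$ is at most $1$ in absolute value and
has period $q=b_1\cdots b_t$ in each coordinate. Let $h(b_1,\ldots,b_t)$
be its mean value over $(\Z/q\Z)^m$. All but a proportion $O(q/N)$ of $B$
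can be tiled by cubes of side $q$, so
$$
\E_B\prod_{s=1}^t\Ls(L_s)
=\sum_{b_1,\ldots,b_t\leq R}h(b_1,\ldots,b_t)+O(R^{2t}/N).
$$
The error is $O(N^{-1/3})$. It remains to show that the complete series
$\sum h$ converges absolutely and has a positive sum.

By the Chinese remainder theorem, $h(b_1,\ldots,b_t)$ is the product over
all primes $p$ of $h(p^{a_1},\ldots,p^{a_t})$, where $p^{a_s}$ is the exact
power of $p$ dividing $b_s$. Fix $p$, choose $x$ uniformly at random in
$(\Z/p\Z)^m$, and let $Y_s=1/p-\1_{p\mid L_s(x)}$. Then
$$
u_{p^a}(L_s)=p^{1-a}Y_s\quad(a\geq1),\qquad
|Y_s|\leq1,\qquad\E Y_s=0,\qquad\E|Y_s|\leq2/p.
$$
The $Y_s$ are pairwise independent, because each of any two forms involves,
with coefficient $\pm1$, a variable missing from the other. Hence
$|\E\prod_{s\in J}Y_s|\leq4/p^2$ for every non-empty
$J\subseteq\{1,\ldots,t\}$, and
\begin{equation}\label{local}
\sum_{(a_1,\ldots,a_t)\neq0}|h(p^{a_1},\ldots,p^{a_t})|
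\leq\frac4{p^2}\Big(1+\sum_{a\geq1}p^{1-a}\Big)^t
\leq\frac{4\cdot3^t}{p^2}.
\end{equation}
So $\sum h$ converges absolutely, to $\mathfrak S=\prod_p\beta_p$, where
$$
\beta_p=\E\prod_{s=1}^t\Big(1+\frac p{p-1}Y_s\Big)
=\Big(\frac p{p-1}\Big)^t\,\E\prod_{s=1}^t\1_{p\nmid L_s(x)}.
$$
Every $\beta_p$ is positive, since all the forms equal $1$ at $x=0$, and
$\beta_p=1+O(p^{-2})$ by \eqref{local}. Therefore $\mathfrak S>0$.
\end{proof}

The next lemma is the one result that we quote; see \cite{Davenport} or
\cite[Theorem 13.10]{IK}. It comes from the Siegel--Walfisz theorem and
Vinogradov's method, which also lie behind the estimates that Li and Pan
take from \cite{Green}.

\begin{Lem}[Davenport]\label{dav}
For every $A>0$, uniformly for real $\alpha$ and $y\geq2$,
$$
\sum_{d\leq y}\mu(d)e(d\alpha)\ll y(\log y)^{-A}.
$$
\end{Lem}

Let $\Delta=\Lambda-\Ls$ and $S(\alpha)=\sum_{n\leq X}\Delta(n)e(n\alpha)$.

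\begin{Lem}\label{fourier}
For every $A>0$ we have $\sup_\alpha|S(\alpha)|\ll X(\log X)^{-A}$.
\end{Lem}
\begin{proof}
Let $v(d)=\log(R/d)+\gamma-H(R/d)$, where $\gamma$ is Euler's constant.
For $n>1$ we have $\sum_{d\mid n}\mu(d)=0$ and
$-\sum_{d\mid n}\mu(d)\log d=\Lambda(n)$, so \eqref{def} gives
$\Delta(n)=\sum_{d\mid n}\mu(d)v(d)$. Allowing for the term $n=1$, we get
$$
S(\alpha)=\sum_{cd\leq X}\mu(d)v(d)e(cd\alpha)+O(\log X).
$$
If $d\leq\sqrt R$, then $v(d)\ll d/R$, because
$H(y)=\log y+\gamma+O(1/y)$ for $y\geq1$. Each such $d$ occurs with at most
$X/d$ values of $c$, so these terms contribute $O(X/\sqrt R)$, which is
acceptable.

For the remaining terms, fix $c\leq X/\sqrt R$. On $[1,X]$ the function $v$
is the difference of two monotone functions of size $O(\log X)$. Since
$\log\sqrt R\gg\log X$, partial summation and Lemma \ref{dav}, applied with
$c\alpha$ and $A+2$, give
$$
\sum_{\sqrt R<d\leq X/c}\mu(d)v(d)e(cd\alpha)\ll\frac Xc(\log X)^{-A-1}.
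$$
Summing over $c$ proves the lemma.
\end{proof}

Now we exchange $\Lambda$ for $\Ls$ one edge at a time, as in the standard
proof of the graph counting lemma. Lemma \ref{fourier} saves every power of
$\log X$, so crude bounds suffice for the other edges.

\begin{Lem}\label{swap}
We have
$$
\E_B\prod_{s=1}^t\Lambda(L_s)=\E_B\prod_{s=1}^t\Ls(L_s)+o(1).
$$
\end{Lem}
\begin{proof}
The difference of the two averages is $\sum_s\E_B\,\Delta(L_s)F_s$, where
$$
F_s=\prod_{r<s}\Ls(L_r)\prod_{r>s}\Lambda(L_r).
$$
Suppose that $L_s=x_j-x_i+1$, and fix all coordinates except $x_i$ and
$x_j$. No other form involves both of these, so $F_s$ factors as
$f(x_i)g(x_j)$. By orthogonality, the Cauchy--Schwarz inequality and
Parseval's identity,
\begin{align*}
&\bigg|\sum_{y\in I_i}\sum_{z\in I_j}\Delta(z-y+1)f(y)g(z)\bigg|\\
&\qquad=\bigg|\int_0^1S(\alpha)e(-\alpha)\sum_{y\in I_i}f(y)e(y\alpha)
\sum_{z\in I_j}g(z)e(-z\alpha)\,d\alpha\bigg|\\
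&\qquad\leq\sup_\alpha|S(\alpha)|
\bigg(\sum_{y\in I_i}\sum_{z\in I_j}f(y)^2g(z)^2\bigg)^{1/2}.
\end{align*}
Divide by $N^2$ and average over the fixed coordinates. Another use of
Cauchy--Schwarz gives
\begin{equation}\label{edge}
|\E_B\,\Delta(L_s)F_s|\leq\frac1N\sup_\alpha|S(\alpha)|\,(\E_BF_s^2)^{1/2}.
\end{equation}

For large $N$ and $n\leq X$, both $\Lambda(n)$ and $|\Ls(n)|$ are at most
$\tau(n)\log X$. Thus $F_s^2\leq(\log X)^{2t}\sum_r\tau(L_r)^{2t}$, and
$$
\E_BF_s^2\leq\frac{t(\log X)^{2t}}N\sum_{n\leq X}\tau(n)^{2t}
\ll(\log X)^{2t}M_{2t},\qquad M_a=\sum_{n\leq X}\frac{\tau(n)^a}n.
$$
Since $\tau(cd)\leq\tau(c)\tau(d)$, we have
$M_{a+1}=\sum_{cd\leq X}\tau(cd)^a/(cd)\leq M_a^2$, while $M_0\ll\log X$.
Hence $\E_BF_s^2\ll(\log X)^{2t+4^t}$. By Lemma \ref{fourier} with
$A=2t+4^t$, the right side of \eqref{edge} is $o(1)$.
\end{proof}

We can now finish the proof of Theorem \ref{t1}. By Lemmas \ref{main} and
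\ref{swap},
$$
\E_B\prod_{s=1}^t\Lambda(L_s)=\mathfrak S+o(1),\qquad\mathfrak S>0.
$$
Up to $X$ there are $O(\sqrt X\log X)$ prime powers which are not prime.
The points at which some $L_s$ takes such a value contribute
$O(N^{-1}\sqrt X(\log X)^{t+1})=o(1)$ to the average. So for every large
$N$ there is an $x\in B$ such that $x_j-x_i+1$ is prime whenever $i<j$.

In the complete graph on $\{1,\ldots,m\}$, let the edge $ij$ with $i<j$
inherit the color of the prime $x_j-x_i+1$. Lemma \ref{ramsey} provides a
monochromatic triangle $i<j<l$. The primes
$$
p_1=x_j-x_i+1,\qquad p_2=x_l-x_j+1,\qquad p_3=x_l-x_i+1
$$
then have the same color, and $p_1+p_2=p_3+1$. \qed

\begin{Rem}
Since $x_l>2x_j$, these primes satisfy $N<p_1<p_2<p_3$. There are therefore
infinitely many monochromatic solutions in distinct primes. The same proof,
with the forms $x_j-x_i-1$, applies to the equation $p_1+p_2=p_3-1$.
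\end{Rem}

\begin{thebibliography}{99}

\bibitem{Balog} A. Balog, \emph{Linear equations in primes}, Mathematika
\textbf{39} (1992), 367--378.

\bibitem{Davenport} H. Davenport, \emph{On some infinite series involving
arithmetical functions (II)}, Quart. J. Math. Oxford \textbf{8} (1937),
313--320.

\bibitem{GY1} D. A. Goldston and C. Y. Y\i ld\i r\i m, \emph{Higher
correlations of divisor sums related to primes I: triple correlations},
arXiv:math/0111212.

\bibitem{GY2} D. A. Goldston and C. Y. Y\i ld\i r\i m, \emph{Higher
correlations of divisor sums related to primes II: variations of the error
term in the prime number theorem}, arXiv:math/0412366.

\bibitem{Green} B. Green, \emph{Roth's theorem in the primes}, Ann. of
Math. (2) \textbf{161} (2005), 1609--1636.

\bibitem{GT08} B. Green and T. Tao, \emph{The primes contain arbitrarily
long arithmetic progressions}, Ann. of Math. (2) \textbf{167} (2008),
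481--547.

\bibitem{GT10} B. Green and T. Tao, \emph{Linear equations in primes}, Ann.
of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev.
Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{Le} T. H. L\^e, \emph{Partition regularity and the primes}, C. R.
Math. Acad. Sci. Paris \textbf{350} (2012), 439--441.

\bibitem{LiPan} H. Li and H. Pan, \emph{A Schur-type addition theorem for
primes}, J. Number Theory \textbf{132} (2012), 117--126; arXiv:0804.0840.

\bibitem{Schur} I. Schur, \emph{\"Uber die Kongruenz
$x^m+y^m\equiv z^m\pmod p$}, Jahresber. Deutsch. Math.-Verein. \textbf{25}
(1916), 114--117.

\bibitem{Wang} R. Wang, \emph{On improving a Schur-type theorem in shifted
primes}, arXiv:2110.09952.

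\end{thebibliography}

\end{document}
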